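# Optimality of Mixture Decoding Rules for Variable-Length Codes with Stop Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies communication over a memoryless channel when the only feedback is a signal that ends the transmission. Polyanskiy, Poor and Verdú (2011) showed that, for mean length $\ell$ and error probability $\varepsilon$, the logarithm of the largest number of messages lies between $C\ell/(1-\varepsilon)-\log\ell+O(1)$ and $C\ell/(1-\varepsilon)+O(1)$. We close this gap by proving that the first expression is the correct one. The result covers every discrete channel with positive capacity and no zero transition probabilities, a class of channels with zeros, and the Gaussian channel under an amplitude or a mean power constraint. The converse is uniform in $\varepsilon$, and it also shows that Forney's decision-feedback exponent (1968) has the optimal slope at capacity. For the Gaussian channel of unlimited bandwidth we find the exponent at every rate. The main tool is a mixture likelihood ratio, as used in changepoint detection, computed from a slightly noisier copy of the channel output.

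## I. Introduction

Suppose that one of $M$ equally likely messages is mapped to an infinite codeword and sent over a noisy channel, letter by letter. The receiver decides when it has seen enough and tells the transmitter to stop. No other information flows back. The aim is to stop early while keeping the probability of a wrong decision small.

Formally, let the message $\theta$ be uniform on $\{1,\dots,M\}$. Let $\omega$ be common randomness, independent of $\theta$, which determines the codewords $(x^j_1,x^j_2,\dots)$, $1\le j\le M$. The inputs are $X_k=x_k^\theta$. Given $(\theta,\omega)$, the outputs $Y_k$ are independent with laws $W_{X_k}$. A decoding rule consists of a stopping time $T\ge0$ of the filtration $\mathcal F_n=\sigma(\omega,Y_1,\dots,Y_n)$ and an $\mathcal F_T$-measurable decision $\hat\theta$. These objects form an $(\ell,M,\varepsilon)$ *stop-feedback code* if $\mathsf ET\le\ell$ and $\mathsf P(\hat\theta\ne\theta)\le\varepsilon$. Logarithms are natural, and $C$ is the channel capacity.

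Early work concerned exponentially small error probabilities. Forney [2] showed that repetition on request attains an exponent of at least $C-R$ at rate $R$. For the binary symmetric channel (BSC) his exponent is $C-R+E_{\rm sp}(R)$, where $E_{\rm sp}$ is the sphere-packing exponent. Viterbi [3] proved matching converses for orthogonal signals in white noise, and extended them to optimal signal sets under an additional hypothesis. Later converses for random code ensembles are due to Somekh-Baruch and Merhav [4] and to Hayashi and Tan [5]. For arbitrary codes one can use Burnashev's exponent for full feedback [6], which equals $(D_{\max}/C)(C-R)$ with $D_{\max}=\max_{x,x'}D(W_x\|W_{x'})$. It differs from Forney's exponent already in its slope at capacity.

Polyanskiy, Poor and Verdú [7] considered a fixed $\varepsilon\in(0,1)$. For discrete channels, they proved that the largest size $M^*(\ell,\varepsilon)$ of a stop-feedback code satisfies

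$$
\frac{C\ell}{1-\varepsilon}-\log\ell+O(1)\le\log M^*(\ell,\varepsilon)\le\frac{C\ell}{1-\varepsilon}+O(1).\tag{1}
$$

Truong and Tan [8] treated the Gaussian channel, and Yavas, Kostina and Effros [9] treated codes with few decoding times. The upper bound in (1) holds even with full feedback. For full feedback and $D_{\max}<\infty$, Yavas and Tan [10] reduced the achievable penalty from $\log\ell$ to $(C/D_{\max})\log\ell+O(\log\log\ell)$. Hence no converse that is valid for full feedback can match the left side of (1). To our knowledge, the coefficient of $\log\ell$ for stop feedback has remained unknown, even for the BSC.

In this paper, we show that the left side of (1) is tight up to $O(1)$ and that Forney's slope is optimal. The method has a parallel in Tartakovsky's treatment of changepoint detection with an unknown post-change parameter [1]. There the likelihood ratio is averaged over the parameter. The average keeps the martingale structure and determines posterior probabilities, so it controls errors at any stopping time. It is bounded from below by discarding all but a well-behaved set of parameter values.

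We take the message as the parameter and use these properties to prove a converse. A small amount of artificial noise makes the term of the true message in the mixture negligible. A maximal inequality shows that the whole mixture is unlikely ever to become small. The wrong messages must therefore carry a definite weight whenever the receiver stops, and this weight forces errors. Comparison with a worse channel is a classical device [11], and auxiliary receivers were used for block-code converses by Somekh-Baruch [12].

Section II defines the statistics and the decoding rule, and Section III states the asymptotic problems. Section IV contains the general result. Section V deals with Gaussian channels under a mean power constraint. Examples are in Section VI and remarks in Section VII. The longer proofs are in the Appendix.

## II. The Mixture Statistics and the Mixture Rule

The alphabets are standard Borel spaces. Fix an output law $Q$ that dominates every $W_x$, and let $f_x=dW_x/dQ$. Under the no-signal measure $\mathsf P_\infty$, the $Y_k$ are i.i.d. with law $Q$ and independent of $\omega$. Put

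$$
N=\log M,\qquad L_n^j=\prod_{k=1}^n f_{x_k^j}(Y_k),\qquad \lambda_n=\log L_n^\theta .
$$

The *mixture rule* compares each message with the mixture of its competitors. For $A\ge1$ it stops at

$$
T_A=\inf\Big\{n\ge1:\ \max_j\frac{L_n^j}{\sum_{i\ne j}L_n^i}\ge A\Big\}\tag{2}
$$

and outputs a maximizing $j$. Like the mixture Shiryaev rule of [1], it thresholds posterior odds. It is the sequential form of Forney's decoder and an instance of the multihypothesis test of Baum and Veeravalli [13].

The converse uses a second mixture. Let $S$ be a Markov kernel on the output alphabet that is reversible with respect to $Q$, and write $Sf(y)=\int f(z)S(y,dz)$. Under both $\mathsf P$ and $\mathsf P_\infty$, draw $Z_k$ from $S(Y_k,\cdot)$ with fresh randomness. The decoder does not see $Z_k$. By reversibility, the $Q$-density of $Z_k$ given $X_k=x$ is $g_x=Sf_x$. Define

$$
G_n^j=\prod_{k=1}^n g_{x_k^j}(Z_k),\qquad \Lambda_n=\frac1M\sum_{j=1}^M G_n^j,\qquad U_n^j=\prod_{k=1}^n (Sg_{x_k^j})(Y_k).\tag{3}
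$$

Note that $U_n^j$ is the conditional mean of $G_n^j$ given $\omega$ and the sequence $Y$.

We use two elementary facts repeatedly. The first is Ville's inequality: a nonnegative supermartingale started at $1$ has supremum at least $e^u$ with probability at most $e^{-u}$. The second is a change of measure. If $\Phi\ge0$ is determined by $\omega$ and $(Y_k,Z_k)_{k\le T}$, then for every real $d$,

$$
\begin{aligned}
\mathsf E[\Phi;\ \hat\theta=\theta,\ \lambda_T\le N+d]
&=\mathsf E_\infty\big[\Phi\,L_T^{\hat\theta}/M;\ T<\infty,\ L_T^{\hat\theta}\le Me^d\big]\\
&\le e^d\,\mathsf E_\infty[\Phi;\ T<\infty].
\end{aligned}\tag{4}
$$

## III. Asymptotic Problems

Let $\ell^*(M,\varepsilon)$ be the infimum of the $\ell$ for which an $(\ell,M,\varepsilon)$ stop-feedback code exists. Two limits are of interest.

The first problem is to find $\log M^*(\ell,\varepsilon)$ up to a bounded term as $\ell\to\infty$ with $\varepsilon$ fixed.

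The second concerns the reliability function $E(R)$, $0<R<C$. This is the supremum of the $\gamma>0$ for which $(\ell,\lceil e^{R\ell}\rceil,e^{-\gamma\ell})$ stop-feedback codes exist with arbitrarily large $\ell$.

We address both through one estimate of $\ell^*$, expressed in terms of

$$
\Delta=\Delta(M,\varepsilon)=\log\max\{\log M,\ 1/\varepsilon\}.\tag{5}
$$

Below, $c$ and $K$ denote positive constants that depend only on the channel. They may change from line to line unless declared fixed.

## IV. Asymptotic Optimality of the Mixture Rule

Call an output law $Q'$ *regular* if it dominates every $W_x$ and, for some $\kappa>0$,

$$
\sup_x\int\exp\{\kappa\,|\log (dW_x/dQ')|\}\,dW_x<\infty .
$$

Let $\varphi$ be a statistic on the output alphabet, and put

$$
\bar f_x=\mathsf E_Q[f_x\mid\varphi],\qquad h(x)=1-\mathsf E_Q\sqrt{f_x\bar f_x}\in[0,1].
$$

We assume that $Q$ and $\varphi$ can be chosen so that three conditions hold.

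**C1.** *The law $Q$ is regular and is the output law of some input law $P_*$. Moreover, $D(W_x\|Q)\le C$ for all $x$, with equality $P_*$-a.s., and $0<C<\infty$.*

**C2.** *There is a finite function $r(y)\ge1$ such that $\bar f_x\le rf_x$ for all $x$ and $\sup_x\mathsf E_Q[(f_x+\bar f_x)r]<\infty$.*

**C3.** *There are a regular law $Q'$ and constants $0\le C'<C$ and $K_0>0$ such that $D(W_x\|Q')\le C'+K_0h(x)$ for all $x$.*

Condition C1 is the usual description of capacity together with a moment bound. Condition C2 says that resampling an output within a level set of $\varphi$ leaves it plausible. Condition C3 says that $\varphi(Y)$ alone does not carry the full capacity. In the main examples $\varphi$ is constant, so $\bar f_x=1$.

We begin with a lower bound on the error probability. It holds for every code and every reversible $S$, without C1–C3.

**Lemma 1.** *Let $\Xi$ be a random element that is independent of $(\theta,\omega,Z_1,Z_2,\dots)$ under $\mathsf P$. Let $\tau_1,\dots,\tau_M$ be stopping times of $\mathcal G_n=\sigma(\omega,\Xi,Z_1,\dots,Z_n)$. Fix $u>0$, $n_0\ge0$ and real $d,b$. Let $\mathcal A$ be an event on which*

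*(a) $\hat\theta=\theta$, $T\ge n_0$ and $\lambda_T\le N+d$;*

*(b) $G_T^\theta\le Me^{-u}/4$;*

*(c) $U_T^j\le e^bL_T^j$ for every $j$ with $\tau_j>T$.*

*Then*

$$
\mathsf P(\hat\theta\ne\theta,\ T\ge n_0)\ge\tfrac14e^{-d-b-u}\big[\mathsf P(\mathcal A)-e^{-u}-2\mathsf P(\tau_\theta<\infty)\big].\tag{6}
$$

*Proof.* Define

$$
\Phi=\mathbf 1\{n_0\le T<\infty\}\,\frac1M\sum_{j\ne\hat\theta}G_T^j\,\mathbf 1\{U_T^j\le e^bL_T^j\}.
$$

Conditioning on $\omega$ and $Y$ replaces $G_T^j$ by $U_T^j$. Therefore

$$
\mathsf E_\infty\Phi\le\frac{e^b}M\,\mathsf E_\infty\Big[\sum_{j\ne\hat\theta}L_T^j;\ n_0\le T<\infty\Big]=e^b\,\mathsf P(\hat\theta\ne\theta,\ T\ge n_0).\tag{7}
$$

Under $\mathsf P$, given $\omega$, the vector $(Z_1,\dots,Z_n)$ has density $\Lambda_n$ with respect to $Q^n$. Hence $1/\Lambda_n$ is a $(\mathsf P,\mathcal G_n)$-supermartingale, and

$$
\mathsf P\big(\inf_n\Lambda_n\le e^{-u}\big)\le e^{-u}.\tag{8}
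$$

By Bayes' formula,

$$
\beta_n:=\frac{\sum_jG_n^j\mathbf 1\{\tau_j\le n\}}{M\Lambda_n}=\mathsf P(\tau_\theta\le n\mid\mathcal G_n)\le\mathsf P(\tau_\theta<\infty\mid\mathcal G_n).
$$

Doob's inequality then gives

$$
\mathsf P\big(\sup_n\beta_n\ge1/2\big)\le2\mathsf P(\tau_\theta<\infty).\tag{9}
$$

The bounds (8) and (9) cover all $n$ at once. They thus apply at time $T$, although $T$ need not be a $\mathcal G_n$-stopping time. On $\mathcal A$, outside the events in (8) and (9), assumptions (b) and (c) yield

$$
\Phi\ge(1-\beta_T)\Lambda_T-G_T^\theta/M\ge e^{-u}/4 .
$$

By (a) and (4), $\mathsf E[\Phi;\mathcal A]\le e^d\mathsf E_\infty\Phi$. Together with (7), this proves (6). ∎

The next lemma applies (6) with a noise level of order $(d^++u)/N$, where $d^+=\max\{d,0\}$. Its proof is in the Appendix.

**Lemma 2.** *Assume C1–C3. There are constants $c_0,c,K>0$ with the following property. For any $(\ell,M,\varepsilon)$ stop-feedback code, put*

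$$
\varepsilon_1=\mathsf P(\hat\theta\ne\theta,\ T\ge c_0N).
$$

*Then there is a random variable $J\ge\lambda_T$ with $\mathsf EJ\le C\ell$ such that:*

*(i) $\mathsf E[J;\ \hat\theta\ne\theta]\ge cN\varepsilon_1-K$.*

*(ii) If $u\ge1$, $d^++u\le cN$ and $\mathsf P(\hat\theta=\theta,\ J\le N+d)\ge Ke^{-u}$, then*

$$
\varepsilon_1\ge\exp\{-d-Ku-K(d^+)^2/N\}.\tag{10}
$$

The matching upper bound is essentially that of [7]. We give a proof for the rule (2).

**Lemma 3.** *Assume C1, and draw all code letters independently from $P_*$. For $A\ge1$, the mixture rule satisfies*

$$
\mathsf P(\hat\theta\ne\theta)\le1/(1+A),\qquad C\,\mathsf ET_A\le N+\log A+K .
$$

*Proof.* The process $\lambda_n$ is a random walk with mean step $C$. Let $\nu(y)=\inf\{n\ge1:\lambda_n>y\}$ for $y\ge0$. Lorden's inequality [14] bounds the mean overshoot by $\mathsf E(\lambda_1^+)^2/C$. Wald's identity then gives $C\,\mathsf E\nu(y)\le y+K$.

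Given $\theta$ and the whole sequences $X$ and $Y$, the mixture $\Gamma_n=(M-1)^{-1}\sum_{i\ne\theta}L_n^i$ is a nonnegative martingale started at $1$. Conditionally, $V=\log\sup_n\Gamma_n$ is therefore stochastically smaller than a standard exponential variable. Since $T_A\le\nu(N+\log A+V)$,

$$
C\,\mathsf ET_A\le\int_0^\infty(N+\log A+u+K)e^{-u}\,du .
$$

Finally, the posterior probability of $\hat\theta$ at time $T_A$ is at least $A/(1+A)$. This gives the error bound, as in [1, Lemma 2]. ∎

We can now state the main result, which is proved in the Appendix.

**Theorem 1.** *Assume C1–C3.*

**(i)** *There is a constant $K$ such that, for all $M\ge8$ and $0<\varepsilon<1$,*

$$
-K\Big(1+\frac{\Delta^2}{\log M}\Big)\le C\,\ell^*(M,\varepsilon)-(1-\varepsilon)(\log M+\Delta)\le K .\tag{11}
$$

*The upper bound is attained by the mixture rule with $A=e^\Delta$, combined with randomized stopping at time $0$.*

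**(ii)** *For every fixed $0<\varepsilon<1$, as $\ell\to\infty$,*

$$
\log M^*(\ell,\varepsilon)=\frac{C\ell}{1-\varepsilon}-\log\ell+O(1).\tag{12}
$$

**(iii)** *As $R\uparrow C$,*

$$
C-R\le E(R)\le C-R+O\big((C-R)^2\big).\tag{13}
$$

In particular, random coding with the mixture rule is within a bounded number of channel uses of the optimum, uniformly over $\varepsilon\ge\exp\{-\sqrt{\log M}\}$.

## V. Gaussian Channels with a Mean Power Constraint

Let $Y_k=X_k+\xi_k$, with independent standard normal $\xi_k$. An $(\ell,M,\varepsilon)$ code must now also satisfy

$$
\mathsf E\sum_{k=1}^TX_k^2\le P\ell ,\tag{14}
$$

where $P>0$. The capacity is $C=\frac12\log(1+P)$. The inputs are unbounded, so C1 and C2 are unavailable. Lemma 1 still applies, and we use it with an Ornstein–Uhlenbeck kernel.

**Theorem 2.** *All three assertions of Theorem 1 hold for the Gaussian channel under the constraint (14).*

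Next, remove the bandwidth restriction. The receiver observes $dY(s)=x^\theta(s)\,ds+dB(s)$, where $B$ is a standard Brownian motion and the signals $x^j$ are locally square integrable. The stopping time is continuous, and the constraints are

$$
\mathsf ET\le\ell,\qquad \mathsf E\int_0^Tx^\theta(s)^2\,ds\le P\ell .
$$

Here $C=P/2$. In this model the noisier observation can be obtained by attenuating the signal, and the resulting bound is exact.

**Theorem 3.** *For the Gaussian channel of unlimited bandwidth,*

$$
E(R)=2\big(C-\sqrt{CR}\big)\qquad\text{for all }0<R<C .\tag{15}
$$

The right side of (15) is the exponent of orthogonal signals found in [2], [3]. The new part is the converse for arbitrary signals and stopping rules. Both theorems are proved in the Appendix.

## VI. Examples

**Example 1** (*Discrete memoryless channels*). Let the alphabets be finite, with every output reachable, and let $C>0$. The capacity-achieving output law $Q$ is strictly positive, and C1 holds. Take

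$$
\varphi(y)=\{x:W_x(y)>0\}.
$$

Then $f_x$ and $\bar f_x$ have the same zeros, so C2 holds.

Let $\bar C$ and $\bar Q$ be the capacity and the optimal output law of the channel from $X$ to $\varphi(Y)$. Put $Q'(y)=\bar Q(\varphi(y))\,Q(y\mid\varphi(y))$, which is strictly positive. If $h(x)=0$, then $f_x$ is a function of $\varphi$. In that case $W_x$ and $Q'$ have the same conditional law given $\varphi$, so $D(W_x\|Q')\le\bar C$. The finitely many other inputs satisfy the inequality in C3 once $K_0$ is large.

Thus Theorem 1 applies whenever $\bar C<C$. If the transition matrix has no zeros, which is the case $D_{\max}<\infty$, then $\varphi$ is constant and $\bar C=0$. In particular, (12) and (13) hold for the BSC with any crossover probability in $(0,1/2)$. A channel with zeros that is also covered is such a BSC used in parallel with a noiseless channel.

**Example 2** (*Gaussian noise with bounded inputs*). Let $Y=X+\xi$, with inputs in a compact subset of $[-a,a]$ that has at least two points. This includes binary signalling, all finite real constellations and the amplitude constraint.

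The optimal output law $Q$ is a mixture of the $W_x$, so $|\log f_x(y)|\le2a|y|+a^2/2$. Take $\varphi$ constant. Then C1 holds, and C2 holds with $r(y)=\exp\{2a|y|+a^2/2\}$. Both $h(x)$ and $D(W_x\|Q)$ are continuous in $x$, and $h$ is positive on the compact set $\{x:D(W_x\|Q)\ge C/2\}$. Hence C3 holds with $Q'=Q$ and $C'=C/2$, and Theorem 1 applies.

## VII. Concluding Remarks

1. The restriction to stop feedback enters through the identification of $\Lambda_n$ with the density of $(Z_1,\dots,Z_n)$. This fails when the inputs depend on past outputs. Comparing (12) with [10], we see that on a discrete channel without zeros, full feedback increases $\log M^*$ by at least $(1-C/D_{\max})\log\ell-O(\log\log\ell)$.

2. Some condition such as $\bar C<C$ is necessary. On the binary erasure channel, a random linear code is decoded without error after $\log_2M+O(1)$ unerased letters on average, so there is no $\log\ell$ penalty (see [15]). We do not classify the channels with $\bar C=C$. The Z-channel is one of them.

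3. We have not identified the bounded term in (12) or the coefficient of $(C-R)^2$ in (13). Whether Forney's exponent is exactly optimal for the BSC at a fixed rate $0<R<C$ is also not decided here.

## Appendix: Proofs

### Proof of Lemma 2

Let $\lambda_n'$ be defined like $\lambda_n$, with $Q'$ in place of $Q$. Put

$$
J_n=\lambda_n+\sum_{k=1}^n\big(C-D(W_{X_k}\|Q)\big),\qquad J=J_T,\qquad H_n=\sum_{k=1}^nh(X_k)\le n .
$$

Then $J\ge\lambda_T$. The process $J_n-Cn$ is a martingale for the filtration $\sigma(\theta,\mathcal F_n)$, and its increments have bounded conditional absolute means. Hence $\mathsf EJ=C\,\mathsf ET\le C\ell$.

Fix $\eta\in(0,C)$ so small that

$$
\mu:=1-\eta-\frac{(C'+\eta)(1+\eta)}{C-\eta}>0 .
$$

Put $c_0=\mu/K_0$, $n_0=c_0N$ and $n_1=(1+\eta)N/(C-\eta)$.

By regularity, each conditionally centered increment $\zeta$ of $\pm\lambda_n$ or $\pm\lambda_n'$ satisfies $\log\mathsf E[e^{s\zeta}\mid\theta,\omega]\le Ks^2\le\eta s$ for a small fixed $s>0$. Put $K_1=1/s$. By Ville's inequality, for every $u>0$, each of the following statements fails with probability at most $e^{-u}$:

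$$
J_n\ge(C-\eta)n-K_1u\quad\text{for all }n,\tag{A.1}
$$

$$
\lambda_n'\le(C'+\eta)n+K_0H_n+K_1u\quad\text{for all }n.\tag{A.2}
$$

**(i)** Take $u=(C-\eta)n_0/(2K_1)$ in (A.1). For small $c$ this gives $\mathsf P(T\ge n_0,\ J<cN)\le e^{-cN}$. Since $e^{-\lambda_n}$ is a supermartingale, $\mathsf EJ^-\le\mathsf E\lambda_T^-\le1$. Thus

$$
\mathsf E[J;\hat\theta\ne\theta]\ge cN(\varepsilon_1-e^{-cN})-1\ge cN\varepsilon_1-2 .\tag{A.3}
$$

**(ii)** Put $t=(d^++5u)/(2n_0)$. Choose $c$ so small that $(1+K_1)c\le\eta$ and that $d^++u\le cN$ implies $t\le1/2$.

Let $S$ keep $y$ with probability $1-t$ and otherwise replace it by a sample from $Q(\cdot\mid\varphi(y))$. This kernel is reversible, and

$$
g_x=(1-t)f_x+t\bar f_x,\qquad Sg_x=(1-t')f_x+t'\bar f_x,\qquad t'=1-(1-t)^2\le2t .
$$

We verify the hypotheses of Lemma 1 on most of the event $\mathcal A_0=\{\hat\theta=\theta,\ J\le N+d\}$.

*Hypothesis (a).* Apply (4) with $Q'$ and $\Phi=1$. The part of $\mathcal A_0$ on which

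$$
\lambda_T'>N-u\tag{A.4}
$$

fails has probability at most $e^{-u}$. On $\mathcal A_0$, inequality (A.1) implies $T\le n_1$. Then (A.2) and (A.4) imply

$$
K_0H_T\ge(1-\eta)N-(C'+\eta)n_1=\mu N .
$$

Hence $n_0\le H_T\le T\le n_1$.

*Hypothesis (b).* We have $\mathsf E_Q[g_x\mid\varphi]=\bar f_x$. The Cauchy–Schwarz and Jensen inequalities give

$$
\begin{aligned}
\mathsf E\Big[\sqrt{g_x(Z_k)/f_x(Y_k)}\ \Big|\ X_k=x\Big]
&=(1-t)\,\mathsf E_Q\sqrt{f_xg_x}+t\,\mathsf E_Q\big[\sqrt{f_x}\;\mathsf E_Q(\sqrt{g_x}\mid\varphi)\big]\\
&\le1-th(x).
\end{aligned}
$$

So $(G_n^\theta/L_n^\theta)^{1/2}e^{tH_n}$ is a supermartingale. Except with probability $e^{-u}$,

$$
G_n^\theta\le L_n^\theta\,e^{2u-2tH_n}\quad\text{for all }n.\tag{A.5}
$$

When $\lambda_T\le N+d$ and $H_T\ge n_0$, this yields $G_T^\theta\le Me^{-3u}\le Me^{-u}/4$.

*Hypothesis (c).* Put $w_x=1+t'(\bar f_x/f_x-1)$ where $f_x>0$, and $w_x=1$ elsewhere. By C2,

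$$
Sg_x=w_xf_x,\qquad(1-t)^2\le w_x\le1+2tr .
$$

The terms linear in $t$ cancel in the mean of $w_x(Z_k)$:

$$
\mathsf E_Q[g_xw_x]=1+tt'\big(\mathsf E_Q[\bar f_x^2/f_x;\ f_x>0]-1\big)\le e^{K_2t^2}.
$$

Here $K_2$ is a constant supplied by C2. Take $\Xi$ constant and define

$$
\tau_j=\inf\Big\{n:\ \prod_{k=1}^nw_{x_k^j}(Z_k)>e^{u+K_2t^2n}\Big\}.
$$

Ville's inequality gives $\mathsf P(\tau_\theta<\infty)\le e^{-u}$.

It remains to pass from $Z$ to $Y$. Let $\Pi_n$ be the product of $(1+2tr(Y_k))/(1-t)^2$ over those $k\le n$ at which $S$ made a replacement. For all $j$ simultaneously,

$$
\prod_{k=1}^nw_{x_k^j}(Y_k)\le\Pi_n\prod_{k=1}^nw_{x_k^j}(Z_k).
$$

Replacements occur with probability $t$, independently of $Y$. By C2, the conditional mean of $\Pi_n/\Pi_{n-1}$ is therefore at most $e^{K_3t^2}$ for a constant $K_3$. Except with probability $e^{-u}$,

$$
\Pi_n\le e^{u+K_3t^2n}\quad\text{for all }n.\tag{A.6}
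$$

Thus, when $T\le n_1$, hypothesis (c) holds with

$$
b=2u+(K_2+K_3)t^2n_1\le Ku+K(d^+)^2/N .
$$

The last step uses $u\le cN$.

*Conclusion.* Let $\mathcal A$ be the part of $\mathcal A_0$ on which (A.1), (A.2) and (A.4)–(A.6) hold. Then $\mathsf P(\mathcal A)\ge\mathsf P(\mathcal A_0)-5e^{-u}$. If $\mathsf P(\mathcal A_0)\ge12e^{-u}$, Lemma 1 gives $\varepsilon_1\ge e^{-d-b-2u}$. This is (10). ∎

### Proof of Theorem 1

**(i)** *Upper bound.* Put $\varepsilon'=e^{-\Delta}=\min\{\varepsilon,1/N\}\le1/2$. With probability $(1-\varepsilon)/(1-\varepsilon')$, use the code of Lemma 3 with $A=e^\Delta$. Otherwise stop at time $0$, as in [7]. The decision is correct with probability at least $1-\varepsilon$, and

$$
C\,\mathsf ET\le(1-\varepsilon)(N+\Delta+K)(1+2\varepsilon').
$$

Since $\varepsilon'N\le1$ and $\varepsilon'\Delta\le1$, the upper bound in (11) follows.

*Lower bound.* Fix the constants of Lemma 2, with $K\ge2$, and consider any $(\ell,M,\varepsilon)$ code. Put

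$$
c_1=\min\Big\{\frac c2,\frac1{2K}\Big\},\qquad s=\min\Big\{\log\frac1{\varepsilon_1},\ c_1N\Big\},\qquad\psi(y)=y-\frac{Ky^2}N .
$$

The function $\psi$ is nonnegative and nondecreasing on $[0,c_1N]$. For $u\ge1$ let $d=\psi(s)-Ku-1$, so that $d^+\le s$. We claim that

$$
\mathsf P(\hat\theta=\theta,\ J\le N+d)\le Ke^{-u}.\tag{A.7}
$$

If $u\le cN/2$, then $d^++u\le cN$, and the right side of (10) is at least $e^{1-s}>\varepsilon_1$. So (A.7) follows from Lemma 2(ii). If $u>cN/2$, then $d\le-u$, and (A.7) follows from (4) with $\Phi=1$.

Integrating (A.7) over $u$ gives

$$
\mathsf E\big[(N+\psi(s)-J)^+;\ \hat\theta=\theta\big]\le K^2+K+1 .
$$

Combining this with Lemma 2(i), we obtain, for a constant $K'$,

$$
C\ell\ge\mathsf EJ\ge(1-\varepsilon)\big(N+\psi(s)\big)+cN\varepsilon_1-K'.\tag{A.8}
$$

There are three cases.

- If $\Delta>c_1N$, then $\psi(s)\ge0\ge\Delta-\Delta^2/(c_1N)$.
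- If $\Delta\le c_1N$ and $\varepsilon_1\le e^{-\Delta}$, then $s\ge\Delta$, so $\psi(s)\ge\Delta-K\Delta^2/N$.
- If $\Delta\le c_1N$ and $\varepsilon_1>e^{-\Delta}$, then $\varepsilon>e^{-\Delta}$, so $e^\Delta=N$. Also $s=\log(1/\varepsilon_1)<\Delta$. Hence $\psi(s)\ge s-K\Delta^2/N$ and $cN\varepsilon_1=ce^{\Delta-s}\ge\Delta-s+\log c$.

In each case (A.8) gives the lower bound in (11), with a larger constant.

**(ii)** For $M=M^*(\ell,\varepsilon)$ we have $\ell^*(M,\varepsilon)\le\ell\le\ell^*(M+1,\varepsilon)$. For large $\ell$ we have $\Delta=\log N$, so (11) gives $N+\log N=C\ell/(1-\varepsilon)+O(1)$. This implies (12).

**(iii)** Let $K$ now be the constant in (11). Substitute $M=\lceil e^{R\ell}\rceil$ and $\varepsilon=e^{-\gamma\ell}$, divide by $\ell$, and let $\ell\to\infty$. Every $0<\gamma<C-R$ is achievable, and every achievable $\gamma$ satisfies

$$
\gamma-K\gamma^2/R\le C-R .
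$$

If $5K(C-R)\le R$, this inequality fails at $\gamma_0=C-R+5K(C-R)^2/R$. The achievable exponents form an interval, so $E(R)\le\gamma_0$. ∎

### Proof of Theorem 2

Take $P_*=\mathcal N(0,P)$ and $Q=\mathcal N(0,1+P)$. Then

$$
\lambda_n=nC+\frac12\sum_{k=1}^n\Big(\frac{Y_k^2}{1+P}-\xi_k^2\Big).\tag{A.9}
$$

The proof of Lemma 3 is unchanged. The resulting code satisfies (14), because $X_k$ is independent of $\{T_A\ge k\}$. The proof of Theorem 1 used only Lemmas 2 and 3. It therefore suffices to establish the conclusions of Lemma 2. We do so with $J=\lambda_T$ and $n_0=c_0N$, where $c_0=1/(2C+2)$.

The increments of (A.9) have conditional absolute mean at most $K(1+X_k^2)$, so optional stopping applies. Since $C>P/(2+2P)$,

$$
\mathsf E\lambda_T=\Big(C-\frac P{2+2P}\Big)\mathsf ET+\frac1{2+2P}\,\mathsf E\sum_{k\le T}X_k^2\le C\ell .
$$

A Gaussian integral gives, for a constant $c_2>0$,

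$$
\chi(x):=\mathsf E_Q\sqrt{f_x}=\Big(\frac{2\sqrt{1+P}}{2+P}\Big)^{1/2}e^{-x^2/(8+4P)}\le e^{-c_2(1+x^2)/2}.
$$

This is also the mean of $f_x^{-1/2}$ under $W_x$. By Ville's inequality, except with probability $e^{-u}$,

$$
\lambda_n\ge c_2\sum_{k\le n}(1+X_k^2)-2u\quad\text{for all }n.\tag{A.10}
$$

Taking $u=c_2n_0/4$, we obtain assertion (i) of Lemma 2 as in (A.3).

For assertion (ii), let $\mathcal A_0=\{\hat\theta=\theta,\ \lambda_T\le N+d\}$. We again verify the hypotheses of Lemma 1.

*Hypothesis (a).* A standard normal $\xi$ satisfies $\mathsf Ee^{\xi^2/4}\le e^{1/2}$. Each of the following inequalities therefore fails on a part of $\mathcal A_0$ of probability at most $e^{-u}$:

$$
\sum_{k\le T}\xi_k^2\le2T+4u,\qquad\sum_{k\le T}\frac{Y_k^2}{1+P}\le2T+4(d^++u),\qquad\lambda_T>N-u .\tag{A.11}
$$

The first follows from Ville's inequality under $\mathsf P$. The second follows from Ville's inequality under $\mathsf P_\infty$ and (4). The third follows from (4).

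By (A.9) and (A.11), $N-u\le(C+1)T+2(d^++u)$. So $T\ge n_0$ if $c\le1/6$. By (A.10) and (A.11), also

$$
T+\sum_{k\le T}(X_k^2+\xi_k^2)\le KN .\tag{A.12}
$$

*Hypothesis (b).* Put $h_0=(1-\chi(0)^2)/2$ and $t=(d^++5u)/(2h_0n_0)$. Take $c$ so small that $t\le1/2$. With $\rho=\sqrt{1-t}$, let

$$
S(y,\cdot)=\mathcal N\big(\rho y,\ t(1+P)\big).
$$

This kernel is reversible with respect to $Q$. Its eigenfunctions are the Hermite polynomials, with eigenvalues $1,\rho,\rho^2,\dots$. With inner products and norms taken in $L^2(Q)$,

$$
\begin{aligned}
\mathsf E\Big[\sqrt{g_x(Z_k)/f_x(Y_k)}\ \Big|\ X_k=x\Big]
&=\langle S\sqrt{f_x},\sqrt{g_x}\rangle\le\|S\sqrt{f_x}\|\\
&\le\big(1-t(1-\chi(x)^2)\big)^{1/2}\le e^{-th_0}.
\end{aligned}
$$

Thus (A.5) holds with $H_n=h_0n$, except with probability $e^{-u}$. Hypothesis (b) follows as before.

*Hypothesis (c).* The function $Sg_x$ is the $Q$-density of $\mathcal N((1-t)x,v_2)$, where $v_2=1+(2t-t^2)P$. Put $\alpha_1=(1-1/v_2)/2$ and $\alpha_2=t/v_2$; both lie in $[0,Kt]$. Using $\log v_2\ge1-1/v_2$, we find

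$$
\log\frac{Sg_x(x+z)}{f_x(x+z)}=-\frac{\log v_2}2+\frac{z^2}2-\frac{(z+tx)^2}{2v_2}\le q(x,z),\tag{A.13}
$$

where $q(x,z)=\alpha_1(z^2-1)-\alpha_2xz$. For standard normal $\xi$ and a constant $K_4$,

$$
\mathsf Ee^{q(x,\xi)}=\frac{e^{-\alpha_1}}{\sqrt{1-2\alpha_1}}\exp\Big\{\frac{\alpha_2^2x^2}{2-4\alpha_1}\Big\}\le e^{K_4t^2(1+x^2)}.\tag{A.14}
$$

The variable $Z_k-\rho X_k$ has variance $v_1=1+tP$ and covariance $\rho$ with $\xi_k$. Hence the sequence of Gaussian residuals

$$
\Xi_k=\xi_k-(\rho/v_1)(Z_k-\rho X_k)
$$

is independent of $(\theta,\omega,Z_1,Z_2,\dots)$. We take it as $\Xi$ in Lemma 1. Define the $\mathcal G_k$-measurable variables

$$
\xi_k^j=\Xi_k+(\rho/v_1)(Z_k-\rho x_k^j).
$$

Then $\xi_k^\theta=\xi_k$. With $\alpha_3=v_1/\rho^2-1\in[0,Kt]$, direct substitution gives

$$
x_k^j=X_k-(1+\alpha_3)(\xi_k^j-\xi_k),\qquad Y_k-x_k^j=\xi_k^j+\alpha_3(\xi_k^j-\xi_k).\tag{A.15}
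$$

Let $\tau_j$ be the first $n$ at which

$$
\sum_{k\le n}\big[q(x_k^j,\xi_k^j)-K_4t^2(1+(x_k^j)^2)\big]>u\qquad\text{or}\qquad\sum_{k\le n}(\xi_k^j)^2>2n+4u .
$$

By (A.14) and Ville's inequality, $\mathsf P(\tau_\theta<\infty)\le2e^{-u}$.

Suppose that $\tau_j>T$ and that (A.12) holds. The first identity in (A.15) gives $\sum_{k\le T}[(\xi_k^j)^2+(x_k^j)^2]\le KN$. The second gives

$$
q(x_k^j,Y_k-x_k^j)\le q(x_k^j,\xi_k^j)+Kt^2\big[(\xi_k^j)^2+\xi_k^2+(x_k^j)^2\big].
$$

Summing over $k\le T$ and using (A.13), we obtain (c) with

$$
b=u+Kt^2N\le K'u+K'(d^+)^2/N .
$$

*Conclusion.* Five exceptional events were removed from $\mathcal A_0$, each of probability at most $e^{-u}$. If $\mathsf P(\mathcal A_0)\ge14e^{-u}$, Lemma 1 gives $\varepsilon_1\ge e^{-d-b-2u}$, which is (10). ∎

### Proof of Theorem 3

Let $M=\lceil e^{R\ell}\rceil$, and fix a small $\delta\in(0,1)$.

*Achievability* [2], [3]. Repeat rounds of duration $s=(1-\delta)\ell$, using orthogonal signals of constant power $2C$. The normalized matched-filter outputs in a round are independent normal variables with unit variance. The mean is $\sqrt{2Cs}$ for the true message and $0$ for the others.

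Stop and output $j$ if the $j$th output is at least $(1-\delta)\sqrt{2Cs}$ and all others are at most $(1+\delta)\sqrt{2N}$. For small $\delta$ the first level exceeds the second. A round ends the transmission with probability tending to $1$, so both constraints hold for large $\ell$. The Gaussian tail bound shows that a round produces a wrong decision with probability at most

$$
\exp\Big\{N-(1-\delta)^2Cs-\big(\sqrt{Cs}-(1+\delta)\sqrt N\big)^2\Big\}.
$$

Letting $\ell\to\infty$ and then $\delta\to0$ gives $E(R)\ge C-R+(\sqrt C-\sqrt R)^2=2(C-\sqrt{CR})$.

*Converse.* Consider codes with $\ell\to\infty$ and $\varepsilon\to0$. Put

$$
\mathcal E=2C\ell(1+\delta),\qquad t_j=\sup\Big\{s:\int_0^s(x^j)^2\le\mathcal E\Big\},\qquad v_j=x^j\mathbf 1_{[0,t_j]} .
$$

Then $\|v_j\|^2\le\mathcal E$ in $L^2[0,\infty)$. For each $\omega$, relabel the messages so that $t_1\le\dots\le t_M\le\infty$. Let $\mathcal D_i=\{\hat\theta=i,\ T\le t_i,\ T<\infty\}$. Markov's inequality for the spent energy gives $\mathsf P(\mathcal D_\theta)\ge\delta/2-\varepsilon$.

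For $j\ge i$, the signals $x^j$ and $v_j$ agree up to time $t_i$. The probability of $\mathcal D_i$ under message $j$ is thus unchanged when $x^j$ is replaced by $v_j$. We make this replacement from now on. Write $B(v)=\int v\,dB$. Count only the errors in which some $j>i$ is sent and $\mathcal D_i$ occurs. The Cameron–Martin formula gives

$$
\varepsilon\ge\mathsf E\Big[\sum_{j>\theta}\exp\big\{B(v_j-v_\theta)-\tfrac12\|v_j-v_\theta\|^2\big\};\ \mathcal D_\theta\Big].\tag{A.16}
$$

Define $a$ by $a^2\mathcal E/2=(1-\delta)N$. Then $a^2\to(1-\delta)R/((1+\delta)C)\in(0,1)$. Consider the attenuated observation $dZ=av_\theta\,ds+dB$. Its log-likelihood ratios against pure noise are

$$
z_j=a\int v_j\,dZ-\tfrac12a^2\|v_j\|^2 .
$$

The exponent in (A.16) equals

$$
\frac{z_j-z_\theta}a-\frac{1-a}2\|v_j-v_\theta\|^2 .\tag{A.17}
$$

Call $i$ *isolated* if there is no $j>i$ with $\lfloor z_j\rfloor=\lfloor z_i\rfloor$ and $\|v_i-v_j\|^2\le2\mathcal E(1+\delta)$. This property is determined by $(\omega,Z)$. Suppose that $k\ge2$ isolated indices have the same value of $\lfloor z_i\rfloor$. Summing over their pairs, as in Plotkin's bound, gives

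$$
k(k-1)\mathcal E(1+\delta)<\sum_{i<j}\|v_i-v_j\|^2\le k^2\mathcal E .
$$

Hence $k<1+1/\delta$.

Put $y=(1-\delta/2)N$, and let $\mathsf E_\infty$ refer to the measure under which $Z$ is pure noise. Summing a geometric series over the values of $\lfloor z_i\rfloor$, we get

$$
\mathsf P(\theta\text{ isolated},\ z_\theta\le y)=\mathsf E_\infty\Big[\frac1M\sum_{i\text{ isolated},\ z_i\le y}e^{z_i}\Big]\le\frac{10}\delta\,e^{-\delta N/2}\to0 .
$$

Given $(\theta,\omega)$, the variable $z_\theta$ is normal with mean at most $(1-\delta)N$ and variance at most $2N$. So $\mathsf P(z_\theta>y)\to0$ as well.

For large $\ell$, therefore, with probability at least $\delta/4$ the event $\mathcal D_\theta$ occurs and $\theta$ is not isolated. By (A.16) and (A.17),

$$
\varepsilon\ge\frac\delta4\exp\Big\{-\frac1a-(1-a)(1+\delta)\mathcal E\Big\}.
$$

Letting $\ell\to\infty$ and then $\delta\to0$ gives $E(R)\le2C(1-\sqrt{R/C})$. ∎
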